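\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\no}[1]{{:}#1{:}}
\begin{document}

\title{Excited states in the hierarchical theory of the FQHE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hierarchical theory replaces the electrons of a nearly filled Landau level by bosonic quasiholes with a two--particle interaction. For hard--core pseudopotentials this is known to give the exact ground state energy at filling factor $2/3$. We prove that it also gives the excitation energies, up to factors independent of the system size. On the sphere, for any number of quasiholes and in every angular momentum sector, the $i$th electronic level and the $i$th bosonic level are bounded above and below in terms of the same integer, a number of defects. For filling factors between $1/2$ and $2/3$, the two levels agree within a constant factor throughout the lower half of the spectrum, and we determine their size explicitly. The main step is an operator inequality which extends the recently proved Laughlin gap from the first excited level to all levels. The results carry over to the daughter states at $p/(p+1)$, $p\ge4$, provided the corresponding planar Laughlin Hamiltonians have a gap.
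\end{abstract}

\newpage
{\em Introduction.} A theory of the fractional quantum Hall effect has to account for the excited states of the electron liquid, since they determine its activation energy and its thermodynamics. Away from Laughlin's filling factors \cite{Lau}, two constructions are in common use. Jain's composite fermions \cite{Jain} provide trial states directly in terms of the electrons. The hierarchy of Haldane and Halperin \cite{Hald,Halp} treats the quasiparticles of a parent state as particles in their own right, and obtains the daughter state as their Laughlin state. It discards all forces among three or more quasiparticles, although no small parameter justifies this.

Kasner \cite{Kas} tested the hierarchy analytically, with the filled Landau level as parent. He found the quasihole pseudopotentials $\tilde V_{k-1}=V_k$. For hard--core interactions he showed that they reproduce the ground state energy per particle at $\nu=p/(p+1)$, $p$ even, and he left open whether they describe any excited state. The two spectra cannot be expected to coincide: Quinn et al.\ \cite{Quinn} report that this happens only for harmonic pseudopotentials. Diagonalizations of small systems do show similar low--energy bands \cite{Quinn,Borgh}.

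Rigorous information on large systems is recent. The gap of the fermionic $V_1$ Hamiltonian was proved by OpenAI \cite{OA1} and by Scheer and Khalaf \cite{SK}, and Gao \cite{Gao} raised the bound to $1/5$. For the bosonic $V_0$ Hamiltonian, Seidel and Tang \cite{ST} give a gap on the plane, and they report a candidate proof by Shen for the sphere. Ref.~\cite{OA2} constructs, for the $V_1$ model, a particle loss that lowers the energy at a uniform rate, and bounds the energy cost of excess particles. These bounds concern the lowest nonzero level at each particle number. We know of none that locates the higher levels, or compares them in the two models, uniformly in the system size.

In this paper we make that comparison level by level. For the daughter state of $N$ electrons at $\nu=2/3$, the $i$th levels of the electrons and of Kasner's bosons, measured from the ground state, obey
\begin{equation}\label{intro}
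E_i^F\;\asymp\;E_i^B\;\asymp\;1+\frac{\ln i}{\ln(2+N/\ln i)},\qquad 2\le i\le\mathcal N/2 .
\end{equation}
Here $\mathcal N$ is the dimension of the Hilbert space, and $\asymp$ means that the ratio lies between two positive constants independent of $N$ and $i$. The general statements are (\ref{A}) and (\ref{B}) below. They rest on the inequality $H\ge cR$, where $R$ counts the particles that must be added to zero modes in order to build a state.

We borrow from \cite{OA2} the idea of removing a pair and then depleting its neighbourhood. There it requires a strengthened form of the fermionic gap certificate. Here the local estimate is deduced from the gap itself, for both statistics. A loss channel is also used to transfer gap bounds in \cite{LZ}, and our passage from dissipation to a distance from the ground states is modelled on Otto and Villani \cite{OV}.

We first introduce the model and the number of defects, and then prove $H\ge cR$. After that we map the fermions to bosons and compare the levels.

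\bigskip
{\em The model.} We use the sphere \cite{Hald}, which has no edge excitations. With $Q$ flux quanta, the lowest Landau level $U$ consists of the polynomials of degree at most $Q$ in a stereographic coordinate $z$. It carries spin $Q/2$ and has the orthonormal basis $e_m=\binom Qm^{1/2}Q^{-m/2}z^m$. Let $P^{(k)}$ project two particles onto spin $Q-k$, i.e., onto relative angular momentum $k$. We fix an even $p\ge2$. The electronic pseudopotentials $V_1,V_3,\dots,V_{p-1}$ are positive, and all others vanish.

A system of $N$ electrons with $n\ge1$ quasiholes has $N+n$ orbitals. The particle--hole transformation produces a one--particle term, which is constant by rotational invariance. The electronic spectrum is therefore that of
\begin{equation}
H^F=\sum_{a<b}\sum_kV_kP^{(k)}_{ab}\qquad(n\mbox{ fermions},\ Q=N+n-1),
\end{equation}
shifted by $\frac{N-n}{N+n}\sum_kV_k(2Q-2k+1)$. The interaction of the hierarchical bosons is
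\begin{equation}
H^B=\sum_{a<b}\sum_kV_kP^{(k-1)}_{ab}\qquad(n\mbox{ bosons},\ Q=N).
\end{equation}
Their constant and one--particle terms add up to $2(N-n)\sum_kV_k$ \cite{Kas}. This equals the electronic shift up to a bounded amount, and we omit both. The daughter state has $n=N/p+1$.

We treat the two models together, putting $q=p+1$ for fermions and $q=p$ for bosons. Since all estimates allow constant factors, we may set the nonzero $V_k$ equal to one. The resulting operator on Fock space is $H=\sum_{a<b}\Pi_{ab}$, where $\Pi$ is a projector. Its zero modes are the polynomials divisible by $\prod_{a<b}(z_a-z_b)^q$ \cite{Hald,TK}. Our only further input is a gap for the same Hamiltonian on the infinite plane:
\begin{equation}\label{gap}
H_\infty^2\ge\gamma H_\infty\quad\mbox{for all particle numbers, with a fixed }\gamma>0 .
\end{equation}
For $q=3$ this is a theorem \cite{OA1}, valid with $\gamma=1/5$ \cite[Corollary 1.3]{Gao}. For $q=2$ it is due to \cite{ST}, and we include a short proof below. Thus nothing is assumed for $p=2$. For $p\ge4$, (\ref{gap}) is Haldane's gap conjecture, and we assume it.

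The positive constants $c,C$ depend only on $p$, $\gamma$ and the $V_k$. The flux is taken above a threshold which does not depend on the particle number. We write $\av X=\av{\psi,X\psi}$.

\bigskip
{\em Local operators.} Give the sphere the invariant measure $dx$ of total mass $Q+1$ and the chordal metric $d(x,y)=\sqrt Q\sin(\vartheta/2)$, where $\vartheta$ is the angle between $x$ and $y$. Let $o$ be the pole $z=0$. The function $s(x)=d(x,o)^2$ is affine in the height and uniformly distributed on $[0,Q]$.

Rotating $o$ to $x$ turns $e_m$ into an orbital $e_m^x$, with annihilator $a_m(x)$. We put
\[
a(x)=a_0(x),\qquad\rho(x)=a(x)^\dagger a(x),\qquad\Lambda(x)=1+\sum_{m<q}a_m(x)^\dagger a_m(x).
\]
The letter $G$ denotes any kernel $Ce^{-cd(x,y)^2}$. Bounds of this form survive convolution and multiplication by powers of $d$. We have $\int|e_0^y\rangle\langle e_0^y|\,dy=1$ and $|\av{e_m^x,e_0^y}|^2=\binom Qm(d^2/Q)^m(1-d^2/Q)^{Q-m}$. Hence the overlaps $\Gamma_{mm'}(x,y)=\av{e^x_m,e^y_{m'}}$ with $m,m'<q$ satisfy $|\Gamma|\le G$.

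For each channel $k$ contained in $\Pi$, rotate the normalized pair state proportional to $(z_1-z_2)^k$ to the point $x$. Let $A_k(x)$ be its annihilator times $[(2Q-2k+1)/(Q+1)]^{1/2}$. This is a quadratic form in the $a_m(x)$, $m\le k<q$, with bounded coefficients. By Schur's lemma,
\[
H=\int h(x)\,dx,\qquad h(x)=\sum_kA_k(x)^\dagger A_k(x).
\]
We abbreviate $H_f=\int fh\,dx$ and $\bar h(x)=\int G(x,y)h(y)\,dy$.

The energy controls the occupation numbers:
\begin{gather}
\rho(y)^2\le1+3h(y),\qquad\|a(y)a(y')\psi\|^2\le\av{\rho(y)^2+\rho(y')^2},\label{occ}\\
\Lambda(x)^2\le C+\bar h(x).\label{occ2}
\end{gather}
The first inequality is trivial for fermions, and for bosons it follows from $h\ge\rho(\rho-1)/2$. For the second, normal order $\rho(y)\rho(y')$ and use $\rho\le\rho^2$. For the third, normal order $\Lambda^2$, insert $a_m(x)=\int\Gamma_{m0}(x,y)a(y)\,dy$, and apply the Schwarz inequality and (\ref{occ}).

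For $0<\epsilon\le1$ we use the weight $\omega^x(y)=(1+\epsilon d(x,y)^2)^{-2}$ and write $\omega=\omega^o$. Since $\omega(y)\le C\omega(y')(1+d(y,y'))^4$, we have, uniformly in $\epsilon$,
\begin{equation}\label{weights}
\int\omega\,dx\le\frac2\epsilon,\qquad\int\omega\bar h\,dx\le CH_\omega,\qquad\bar h(x)\le CH_{\omega^x}.
\end{equation}
The energy in the neighbourhood of a pair is measured by
\[
M_\epsilon=\sum_k\int A_k(x)^\dagger H_{\omega^x}A_k(x)\,dx=\iint\omega^x(y)\,\no{h(x)h(y)}\,dx\,dy\;\ge\;M_1\;\ge\;0 .
\]

By Wick's theorem, $h(x)h(y)=\no{h(x)h(y)}+\theta_1(x,y)+\theta_2(x,y)$, where $\theta_\ell$ collects the terms with $\ell$ contractions. Up to bounded coefficients, $\theta_1$ and $\theta_2$ are sums of boundedly many terms of the respective forms
\[
\Gamma\,A_k(x)^\dagger a_m(y)^\dagger a_{m'}(x)A_{k'}(y),\qquad\Gamma\,\Gamma\,A_k(x)^\dagger A_{k'}(y).
\]
Without the factors $\Gamma$, the expectation value of each term is at most $b(x,y)+b(y,x)$ in modulus, where
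\begin{equation}\label{b}
b(x,y)=\sum_k\av{A_k(x)^\dagger\Lambda(y)A_k(x)},\qquad\iint Gb\le C\av{H+M_1}.
\end{equation}
The last estimate follows from (\ref{occ2}) and (\ref{weights}). Since $\Pi^2=\Pi$, we have $\iint\theta_2=H$. With $H_3=\iint\theta_1$ this gives
\begin{equation}\label{square}
H^2=H+H_3+\no{H^2},\qquad|\av{H_3}|\le\iint Gb .
\end{equation}

We shall use the following standard construction twice. Let $T:U\to U'$ be a contraction. Second quantization of the isometry $(T,(1-T^\dagger T)^{1/2})$ gives a positive unital map $\Phi$ from operators on the Fock space of $U'$ to operators on that of $U$. In a normal ordered expression, $\Phi$ replaces the annihilator of $u\in U'$ by that of $T^\dagger u$, and likewise for creators.

\bigskip
{\em The number of defects.} There are two natural meanings of ``at most $r$ defects''. Let $Y_r$ be spanned by the vectors obtained by applying at most $r$ creation operators to zero modes, the vacuum included. Let $Z_r$ be the common kernel of all products of $r+1$ operators $A_k(x)$. Both spaces are rotation invariant, and $Y_0=Z_0=\ker H$. Annihilators map zero modes to zero modes. Commuting $A_k(x)$ to the right therefore gives $A_k(x)Y_r\subset Y_{r-1}$, so that
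\begin{equation}\label{YZ}
Y_r\subset Z_r .
\end{equation}
With $P_r$ the orthogonal projector onto $Y_r\ominus Y_{r-1}$, and $Y_{-1}=0$, we define
\[
R=\sum_rrP_r .
\]

Call an operator $X$ local if it acts only on the orbitals $e_m^x$, $m<q$, at one point $x$, and changes the particle number by a definite amount of modulus at most two. It need not be a polynomial in the $a_m(x)$ and their adjoints. We claim that $XY_r\subset Y_{r+4}$.

It suffices to take $x=o$. Every monomial of a zero mode has degree at least $3q$ in any three variables together. So any three annihilators $a_m$ with $m<q$ kill a zero mode. Now apply $X$ to a zero mode to which particles have been added in the orbitals $e_m$, say $t$ of them with $m<q$. Move the other creators to the left, and normal order the product of $X$ with these $t$ creators. Only terms with at most two annihilators survive, and they contain at most $t+4$ creators. This proves the claim.

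The same holds for $X^\dagger$, so $P_{r'}XP_r=0$ for $|r-r'|>4$. Splitting $X$ into its nine diagonals, we obtain
\begin{equation}\label{band}
\|X\psi\|^2+\|[R,X]\psi\|^2\le C\sum_r\|XP_r\psi\|^2,\qquad\|[R,X]\|\le C\|X\| .
\end{equation}

Upper bounds on the energy follow by induction. Let $\lambda_r$ be the supremum of $\av H$ over unit vectors $\psi\in Z_r$, so that $\lambda_0=0$. Because $A_k(x)\psi\in Z_{r-1}$, we have $\av{\no{H^2}}\le\lambda_{r-1}\av H$. For fermions $b(x,y)\le C\av{h(x)}$. For bosons (\ref{occ2}) gives $b(x,y)\le C(1+\lambda_{r-1})^{1/2}\av{h(x)}$. Now use $\av H^2\le\av{H^2}$ and (\ref{square}). The result is $\lambda_r\le\lambda_{r-1}+C$ for fermions and $\lambda_r\le\lambda_{r-1}+C(1+\lambda_{r-1})^{1/2}$ for bosons. Hence
\begin{equation}\label{upper}
\lambda_r\le Cr\quad\mbox{(fermions)},\qquad\lambda_r\le Cr^2\quad\mbox{(bosons)}.
\end{equation}

The quadratic growth comes from clusters of many bosons. If these are discounted, the bound is linear for both statistics:
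\begin{equation}\label{soft}
\sum_k\int\|\Lambda(x)^{-1}A_k(x)\psi\|^2\,dx\le Cr\|\psi\|^2\qquad(\psi\in Z_r).
\end{equation}
To see this, take a maximal set of points $x_i$ with mutual distances at least one. It has at least $Q$ points. Since $|\Gamma|\le G$, the Gram matrix of the $e_m^{x_i}$, $m<q$, has norm at most a constant $C_0$. Thus $(T\varphi)_{im}=C_0^{-1/2}\av{e_m^{x_i},\varphi}$ is a contraction into a lattice with $q$ independent orbitals per site.

Mark the lattice copies of our operators by primes, and put $X_i=\sum_kA_{ki}'^\dagger\Lambda_i'^{-2}A'_{ki}$. These operators commute and satisfy $0\le X_i\le C$ and $X_i\le h_i'$. For $r+1$ distinct sites, $\Phi(\prod h_i')$ is a multiple of $\no{\prod h(x_i)}$, which kills $\psi$. In the lattice state $\av{\Phi(\cdot)}$, therefore, at most $r$ of the $X_i$ are nonzero at a time. It follows that $\sum_i\av{\Phi(X_i)}\le Cr\|\psi\|^2$.

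On a single site, $\Phi$ describes the independent survival of each particle with probability $1/C_0$. Hence $\Phi(\Lambda_i'^{-2})\ge\Lambda(x_i)^{-2}$, and
\[
\Phi(X_i)\ge C_0^{-2}\sum_kA_k(x_i)^\dagger\Lambda(x_i)^{-2}A_k(x_i).
\]
Averaging over all rotations of the set $\{x_i\}$ gives (\ref{soft}).

\bigskip
{\em Removing particles.} For an operator $B$ let $\mathcal D_B(X)=B^\dagger XB-\frac12\{B^\dagger B,X\}$. If $X\psi=\lambda\psi$ with $X$ hermitian, then
\begin{equation}\label{var}
\av{\mathcal D_B(X)}=\av{B\psi,(X-\lambda)B\psi}.
\end{equation}
We need the loss of single particles near $o$, and the loss of pairs everywhere:
\[
\mathcal L=\int\omega(y)\,\mathcal D_{a(y)}\,dy,\qquad\mathcal P=\sum_k\int\mathcal D_{A_k(x)}\,dx .
\]
By (\ref{square}), $\mathcal P(H)=-H-H_3$. We now show, with constants independent of $\epsilon$, that
\begin{align}
\pm\mathcal L(R)&\le C(\epsilon^{-1}+H_\omega),\label{LR}\\
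|\av{\mathcal P(R)}|&\le C\av{H+M_1}+C\av{H+M_1}^{1/2}\av R^{1/2},\label{PR}\\
\mathcal L(H_f)&\le-2H_{f\omega}+C\sqrt\epsilon\,(1+H_\omega)\qquad(0\le f\le1).\label{LH}
\end{align}

Let $B$ be $a(x)$ or $A_k(x)$, with polar decomposition $B=J|B|$. The partial isometry $J$ is local. So is every function of the commuting operators $|B|$ and $\Lambda=\Lambda(x)$. Let $\bar R$ be the average of $R$ under conjugation by all unitary functions of these two operators. Then $\bar R$ commutes with both, and $R'=R-\bar R$ has norm at most $C$ by (\ref{band}). The identity
\[
\mathcal D_B(R)=B^\dagger[R,J]\,|B|+\mathcal D_{|B|}(R')
\]
now gives
\[
|\av{\mathcal D_B(R)}|\le C\|B\psi\|^2+|\av{|B|^2\psi,R'\psi}| .
\]
For $B=a(x)$ the right side is at most $C\av{1+\rho(x)^2}$. With (\ref{occ}) and (\ref{weights}) this proves (\ref{LR}).

For $B=A_k(x)$ put $D=|B|\Lambda^{-1}$. Then $|B|^2=D\Lambda|B|$ and $DR'=R'D+[D,R]$. Also $\|\Lambda|B|\psi\|=\|(\Lambda+2)B\psi\|\le3\|\Lambda B\psi\|$. Consequently,
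\[
|\av{|B|^2\psi,R'\psi}|\le3\|\Lambda B\psi\|\,\bigl(C\|B\psi\|+\|[D,R]\psi\|\bigr).
\]
By (\ref{occ2}) and (\ref{weights}), $\int\|\Lambda B\psi\|^2dx\le C\av{H+M_1}$. Since $D^2\le B^\dagger\Lambda^{-2}B$, equations (\ref{band}), (\ref{YZ}) and (\ref{soft}) give
\[
\int\|[D,R]\psi\|^2dx\le C\sum_rr\|P_r\psi\|^2=C\av R .
\]
The Schwarz inequality yields (\ref{PR}).

To prove (\ref{LH}), write $\rho_g=\int g\rho\,dy$. Direct calculation gives
\[
\mathcal L(h(x))=-\sum_k{\rm Re}\,A_k(x)^\dagger[A_k(x),\rho_\omega].
\]
Expand $\omega(y)=\omega(x)+g_1(y)+g_2(y)$, where $g_1$ is the Taylor term linear in $s(y)-s(x)$. With $d=d(x,y)$ we have $|s(y)-s(x)|\le d\,(2\sqrt{s(x)}+d)$, and hence
\[
|g_1|\le C\sqrt\epsilon\,\omega(x)(1+d)^2,\qquad|g_2|\le C\epsilon\,\omega(x)(1+d)^{12}.
\]
The constant term contributes $2\omega(x)A_k(x)$ to the commutator.

The function $g_1$ is affine in the height. By the Wigner--Eckart theorem, $\rho_{g_1}$ is a combination of the particle number and the total angular momentum. The commutator with it therefore annihilates a pair in the same channel $k$. Expanding that pair state in coherent states,
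\[
[A_k(x),\rho_{g_1}]=\int\langle0|[A_k(x),\rho_{g_1}]A_k(y)^\dagger|0\rangle\,A_k(y)\,dy ,
\]
where the coefficient is bounded by $\sqrt\epsilon\,\omega(x)G(x,y)$.

Finally, $[A_k(x),\rho_{g_2}]=\int g_2(y)[A_k(x),a(y)^\dagger]a(y)\,dy$. This is a superposition of products $a(y')a(y)$ with coefficients bounded by $\epsilon\,\omega(x)G(x,y)G(x,y')$. By (\ref{occ}),
\[
\|[A_k(x),\rho_{g_2}]\psi\|\le C\epsilon\,\omega(x)\av{1+\bar h(x)}^{1/2}.
\]
Together these estimates give $\mathcal L(h)\le-2\omega h+C\sqrt\epsilon\,\omega\,(h+\bar h+\epsilon)$ at each point. Multiplying by $f$ and integrating with the help of (\ref{weights}), we get (\ref{LH}).

\bigskip
{\em The gap in local form.} By (\ref{square}), a gap means that $H+H_3+\no{H^2}\ge cH$. We need this with only neighbouring pairs retained in the last term. We show that (\ref{gap}) implies the existence of $\kappa,\epsilon_0\in(0,1)$ such that, on all large spheres,
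\begin{equation}\label{local}
H+H_3+(1-\kappa)M_\epsilon\ge\kappa H\qquad(\epsilon\le\epsilon_0).
\end{equation}

Choose a smooth function $F$ with compact support in $(0,1)$ such that
\[
0\le F(\sigma)\le1/\sigma,\qquad I=\int F\,d\sigma\ge6/\gamma .
\]
This is possible for any $\gamma>0$ because $\int d\sigma/\sigma$ diverges. Put $I_\ell=\int F^2e^{\ell\sigma}d\sigma$. Then $I_0<I_1$. Also $I_2-I_1\le5I$, since $e^{2\sigma}-e^\sigma\le5\sigma$ on $[0,1]$. For $0<\tau\le1$ let $f(x)=F(\tau s(x))$, so that $|f(x)-f(y)|\le C\sqrt\tau\,d(x,y)$. The constants below do not depend on $\tau$, but the threshold for $Q$ may.

Let $U'$ be the planar lowest Landau level with $\|z^m\|^2=m!\,e^{-\tau m}$, whose reproducing kernel is $\exp(e^\tau z\bar z')$. Its Hamiltonian $H'$ is unitarily equivalent to $H_\infty$. Let $T:U\to U'$ be the inclusion of polynomials. It obeys $T^\dagger T\le e^{-\tau L}$, where $Le_m=me_m$.

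Identify a point $x$ with its coordinate. The number $\av{e_m^x,\varphi}$ is $\binom Qm^{-1/2}Q^{m/2}$ times the coefficient of $\xi^m$ in
\[
(1+|x|^2/Q)^{-Q/2}\,(1-\bar x\xi/Q)^Q\;\varphi\Bigl(\frac{x+\xi}{1-\bar x\xi/Q}\Bigr).
\]
The same formula defines a functional on $U'$, and with it planar operators $a_m'(x)$, $A_k'(x)$ and $H_f'$. In normal ordered products, $\Phi$ simply removes the primes from these operators.

The operator $A_k'(x)$ involves only derivatives of total order at most $k<q$ at coinciding points. It therefore kills the planar zero modes. If $P'$ projects onto the orthogonal complement of these, then $H_f'=H_f'P'=P'H_f'$, and $P'\le H'/\gamma$ by (\ref{gap}). Expanding $(H_f'-\gamma IP')^2\ge0$ and applying $\Phi$, we find
\begin{equation}\label{sq}
\Phi(H_f'^2)-2\gamma I\,H_f+\gamma I^2\,\Phi(H')\ge0 .
\end{equation}

To normal order $H_f'^2$ we need the contractions $\Gamma'$ of the primed operators. Let $x,y$ lie in the support of $f$, and let $Q\to\infty$ at fixed $\tau$. Then $\Gamma'_{mm'}$ converges uniformly to $\sqrt{m!\,m'!}$ times the coefficient of $\xi^m\zeta^{m'}$ in
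\[
\mathcal G_\tau=\exp\bigl[-\tfrac12|x|^2-\tfrac12|y|^2-\bar x\xi-y\zeta+e^\tau(x+\xi)(\bar y+\zeta)\bigr],
\]
and $\Gamma_{mm'}$ converges to the same expression formed with $\mathcal G_0$. For $|\xi|,|\zeta|\le1$ and $|x|^2,|y|^2\le1/\tau$,
\[
|\mathcal G_0|\le Ce^{-c|x-y|^2},\qquad|\mathcal G_\tau/\mathcal G_0-e^{\tau|x|^2}|\le C\sqrt\tau\,(1+|x-y|).
\]
Cauchy's estimate thus gives $|\Gamma'-e^{\tau s(x)}\Gamma|\le\sqrt\tau\,G$ on the support of $f$, for large $Q$. Replacing also $f(y)$ by $f(x)$ in the contracted terms, we obtain
\begin{align*}
\av{\Phi(H_f'^2)}\le{}&\av{\no{H_f^2}}+\sum_{\ell=1,2}{\rm Re}\iint f(x)^2e^{\ell\tau s(x)}\av{\theta_\ell(x,y)}\\
&+\sqrt\tau\iint f(x)G(x,y)\,[b(x,y)+b(y,x)].
\end{align*}

The two--particle kernel of $\Phi(H')$ is $(T\otimes T)^\dagger\Pi'(T\otimes T)$. It vanishes on $\ker\Pi$, because $T$ preserves divisibility by $(z_1-z_2)^q$. It is therefore at most $\Pi e^{-\tau(L_1+L_2)}\Pi$.

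All of this holds for any choice of the pole $o$. We integrate over $o$ with the invariant measure of total mass $\tau Q$, under which $\sigma=\tau s(x)$ has unit density. Then $H_f$ becomes $IH$. By Schur's lemma, $e^{-\tau(L_1+L_2)}$ becomes in channel $k$ a number not exceeding
\[
\frac{\tau Q}{(2Q-2k+1)(1-e^{-\tau})}\le1 .
\]
The integral of $f(x)f(y)$ is at most $I_0$, and it vanishes for $d(x,y)>2/\sqrt\tau$. Using (\ref{b}), we see that (\ref{sq}) turns into
\[
(I_2-\gamma I^2)H+I_1H_3+I_0(1+4\epsilon/\tau)^2M_\epsilon+C\sqrt\tau\,(H+M_\epsilon)\ge0 .
\]
Here $I_2-\gamma I^2\le I_1-I$ and $I_0<I_1$. Divide by $I_1$, and choose first $\tau$ and then $\epsilon_0$ small. This proves (\ref{local}).

\bigskip
{\em The energy of the defects.} We can now show that, for all large $Q$ and all particle numbers,
\begin{equation}\label{main}
cR\le H\le CR\quad\mbox{(fermions)},\qquad cR\le H\le CR^2\quad\mbox{(bosons)}.
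\end{equation}
The upper bounds follow from (\ref{band}) with $X=A_k(x)$, together with (\ref{YZ}) and (\ref{upper}).

For the lower bound, restrict to at most $n$ particles, $n\ge2$. This space is finite dimensional and invariant under annihilators. Let $\mu$ be the largest number for which $K=H-\mu R\ge0$ there. Since $H$ and $R$ have the same kernel, $\mu>0$, and there is a vector $\psi$ with
\[
K\psi=0,\qquad\av H=\mu\av R>0 .
\]
We have to bound $\mu$ from below. A constant $\epsilon\le\epsilon_0$ will be fixed in a moment, and we may suppose that $\mu\le\epsilon^{3/2}$.

The first step is to show that $K$ dominates the local energy. Let $\phi$ be a normalized ground state of
\[
X=K-(1-\kappa/2)H_\omega=H_f-\mu R,\qquad f=1-(1-\kappa/2)\omega\ge\kappa/2 .
\]
By (\ref{var}), $\av{\phi,\mathcal L(X)\phi}\ge0$. Inserting (\ref{LR}) and (\ref{LH}) gives
\[
\kappa\av{\phi,H_\omega\phi}\le C\sqrt\epsilon\,(1+\av{\phi,H_\omega\phi}).
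\]
Fix $\epsilon$ so small that this forces $\av{\phi,H_\omega\phi}\le\kappa/2$. As $K\ge0$, the lowest eigenvalue of $X$ is then at least $-\kappa/2$. By rotational invariance,
\[
K\ge(1-\kappa/2)H_{\omega^x}-\kappa/2\qquad\mbox{for every }x .
\]

The second step is to apply this to the vectors $A_k(x)\psi$. With (\ref{var}) it gives
\[
\av{\mathcal P(K)}\ge(1-\kappa/2)\av{M_\epsilon}-(\kappa/2)\av H .
\]
On the other hand, (\ref{local}) states that $\mathcal P(H)\le(1-\kappa)M_\epsilon-\kappa H$. Subtracting, and using (\ref{PR}) and $\mu\av R=\av H$, we arrive at
\[
\frac\kappa2\av{H+M_\epsilon}\le\mu\,|\av{\mathcal P(R)}|\le C(\mu+\sqrt\mu)\av{H+M_\epsilon}.
\]
Since $\av H>0$, this bounds $\mu$ from below, independently of $n$ and $Q$. Thus (\ref{main}) is proved.

\bigskip
{\em The planar gap of the bosons.} The proof of (\ref{gap}) for $q=2$ is only outlined in \cite{ST}, so we give one here. The inequalities (\ref{ex}) are those of Seidel and Tang, and averaging a square is the method of \cite{OA1}. In this paragraph all operators are planar.

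Let $u=(z_1-z_2)/\sqrt2$, $t=(z_1+z_2)/\sqrt2$ and $v=(t-\sqrt2z_3)/\sqrt3$. Let $W_l\ge0$ be the projector onto degree zero in $u$ and degree $l$ in $v$, summed over all pairs and all third particles. A symmetric function has no term linear in $(u,v)$, so $W_1=0$.

The exchange of particles 2 and 3 maps $(u,v)$ to $\frac12(u+\sqrt3v,\sqrt3u-v)$. Its diagonal element in the state $u^mv^l$ is $\chi_{ml}=2^{-m}(-\frac12)^l\sum_b\binom mb\binom lb(-3)^b$. In particular $H_3=2\sum_l\chi_{0l}W_l$, and
\[
\sum_l\chi_{ml}\,y^l=\frac2{2+y}\Bigl(\frac{1+2y}{2+y}\Bigr)^m .
\]
Take the part of a symmetric function which has degree zero in $u$, multiply it by $u^m/\sqrt{m!}$, and symmetrize over particles $2,\dots,n$. The squared norm of the result is nonnegative, which means that
\begin{equation}\label{ex}
H+\sum_l\chi_{ml}W_l\ge0 .
\end{equation}
Put
\[
\alpha_m=\frac{(m-1)(m-7)(m-8)}{28\cdot2^m}=\frac{-56+56m-26\binom m2+6\binom m3}{28\cdot2^m}.
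\]
Then $\alpha_0=-2$, while the $\alpha_m$ with $m\ge1$ are nonnegative and add up to $4/7$. From $\sum_{m,l}2^{-m}\binom mb\chi_{ml}y^l=\frac43(\frac{1+2y}3)^b$ we get
\[
\sum_{m,l\ge0}\alpha_m\chi_{ml}\,y^l=\frac{-360+244y-80y^2+16y^3}{189}.
\]
Summing (\ref{ex}) over $m\ge1$ with the weights $\alpha_m$, and dropping the negative term in $W_2$, we obtain
\begin{equation}\label{c1}
\tfrac47H+H_3-\tfrac{40}{21}W_0+\tfrac{16}{189}W_3\ge0 .
\end{equation}

It remains to bound $W_3$. Let $B_m$ annihilate a pair in the state $t^m/\sqrt{m!}$, so that $B_0=a_0^2/\sqrt2$ and $B_1=a_0a_1$. For $O=(1-a_0^\dagger a_0)B_3+\sqrt2\,a_1^\dagger a_0B_4$, normal ordering gives
\begin{align*}
O^\dagger O={}&|B_3|^2-|a_0B_3|^2+2\sqrt2\,{\rm Re}\,(a_1B_3)^\dagger a_0B_4+2|a_0B_4|^2\\
&+2|B_0B_3|^2-4\,{\rm Re}\,(B_1B_3)^\dagger B_0B_4+2|B_1B_4|^2,
\end{align*}
where $|X|^2=X^\dagger X$. Integrate over magnetic translations, normalized so that $|B_3|^2$ becomes $H$. In a $b$--particle term this takes the trace over the centre of mass and multiplies by $2/b$.

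The weight of degree $l$ in $v$ in the state $t^m/\sqrt{m!}$ is $\beta_m(l)=\binom ml2^{m-l}3^{-m}$. The amplitudes of $z_3t^3/\sqrt{3!}$ are $(4-3l)/\sqrt8$ times those of $t^4/\sqrt{4!}$. The coefficient of $W_l$ is therefore $\frac23[(6-3l)\beta_4(l)-\beta_3(l)]$. For $l=0,2,3,4$ it equals $\frac{16}{27},-\frac4{27},-\frac29,-\frac4{81}$.

For $m\ne m'$, the product $B_mB_{m'}$ belongs to a symmetrized vector of two pairs with squared norm $1/2$. Hence the integral of $|B_mB_{m'}|^2$ is at most $\frac14\no{H^2}$. By the Schwarz inequality, the four--particle terms contribute at most $2\,\no{H^2}$. Thus
\begin{equation}\label{c2}
H+\tfrac{16}{27}W_0-\tfrac29W_3+2\,\no{H^2}\ge0 .
\end{equation}
Adding $8/21$ times (\ref{c2}) to (\ref{c1}) gives $\frac{20}{21}H+H_3+\frac{16}{21}\no{H^2}\ge0$. So (\ref{gap}) holds for $q=2$ with $\gamma=1/21$.

\bigskip
{\em Mapping to bosons.} Multiplication by $\Delta=\prod_{a<b}(z_a-z_b)$ is a bijection from the states of $n$ bosons at flux $N$ onto those of $n$ fermions at flux $N+n-1$. It commutes with rotations. It is not unitary and does not intertwine the Hamiltonians, but it does preserve the number of defects:
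\begin{equation}\label{map}
Z_r^F=\Delta\,Z_r^B .
\end{equation}

For $n<2r+2$ both sides are the whole space. Otherwise, $\Psi\in Z_r$ means that $\Pi_{12}\Pi_{34}\cdots\Pi_{2r+1,2r+2}\Psi=0$. Introduce the variables $u_a=z_{2a-1}-z_{2a}$ in place of $z_{2a-1}$, for $a\le r+1$. On two--particle states, $\Pi_{12}$ has the same kernel as reduction modulo $u_1^q$. The kernel of a tensor product of maps depends only on the kernels of the factors. So $\Psi\in Z_r$ exactly when $\Psi$ lies in the ideal $(u_1^q,\dots,u_{r+1}^q)$.

Now write $\Delta=u_1\cdots u_{r+1}\Delta'$. The polynomial $\Delta'$ does not vanish identically at $u_1=\dots=u_{r+1}=0$. Multiplication by it is therefore injective modulo the ideal, as one sees from the surviving terms of lowest total degree in the $u_a$. Multiplication by $u_1\cdots u_{r+1}$ turns the condition with exponent $p$ into the condition with exponent $p+1$. This proves (\ref{map}).

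\bigskip
{\em Comparison of the excitation energies.} Let $N$ be large and $n\ge1$ arbitrary. Consider the whole Hilbert space, or a sector of given total angular momentum. Denote the eigenvalues there by $E_1^F\le E_2^F\le\dots$ and $E_1^B\le E_2^B\le\dots$, counted with multiplicity. Let $r_i$ be the least $r$ for which $Z_r$ has dimension at least $i$ in this sector. By (\ref{map}), $r_i$ is the same integer in both descriptions.

The min--max principle with the trial space $Z_{r_i}$ bounds the $i$th level from above by means of (\ref{upper}). By (\ref{YZ}), the $i$th eigenvalue of $R$ is at least $r_i$, so (\ref{main}) bounds the level from below. This is our first result. {\em For every $n$, every sector and every $i$,}
\begin{equation}\label{A}
c\,r_i\le E_i^F\le C\,r_i,\qquad c\,r_i\le E_i^B\le C\,r_i^2 .
\end{equation}
In particular $cE_i^F\le E_i^B\le C(E_i^F)^2$, so the two spectra agree up to constant factors in any fixed energy window. The square cannot be removed in this generality. In the multiplet of largest angular momentum all bosons can be put into one orbital, which gives $E^B=V_1n(n-1)/2$, whereas $E^F\le Cn$.

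Such states are rare, however. Let $N/p+1\le n\le N$, which covers the filling factors from $1/2$ to $p/(p+1)$. The integer $j=p(n-1)-N\ge0$ counts the quasiparticles of the daughter state. We now order the levels in the whole space, of dimension $\mathcal N=\binom{N+n}n$, and put
\[
\eta(x)=\frac x{\ln(2+N/x)},\qquad S(r)=r\ln\frac{eN}r,\qquad\eta(0)=S(0)=0 .
\]
The function $\eta$ is increasing, and $\eta(2x)\le C\eta(x)$. The function $S$ is increasing on $[0,N]$, and $\eta(S(r))\asymp r$ there. Indeed, $\eta(S(r))/r$ is a positive continuous function of $N/r\ge1$ which tends to one at infinity.

We first bound the fermionic levels from below. Let $r$ be the $i$th eigenvalue of $R$, so that $\dim Y_r\ge i$ and $r\le n$. A zero mode of $n-t$ fermions is the Laughlin factor times a symmetric polynomial of degree at most $qt-j$ in each variable, where $q=p+1$. Hence $qr\ge j$, and
\[
i\le\sum_{t=0}^r\binom{N+n}t\binom{n+pt}{qt}\le e^{(q+3)S(r)} .
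\]
It follows that $r\ge c\,\eta(\ln i)$, and that $r\ge1$ unless $j=0$ and $i=1$. Apart from this case, (\ref{main}) gives $E_i^F\ge c\,[1+j+\eta(\ln i)]$.

Next we bound the bosonic levels from above. Let $n_0=\lfloor N/p\rfloor+1$, so that $0\le n-n_0\le j$. For $1\le r\le n_0$, start from the projector $\sigma$ onto the zero modes of $n_0-r$ bosons. Its rank is at least $\binom{n_0}r$. Add particles until there are $n$, passing from $t$ to $t+1$ by Werner's cloning map \cite{Wer},
\[
\sigma\mapsto\frac1{t+1}\sum_ma_m^\dagger\sigma a_m .
\]
This is the compression of $\sigma\otimes1$ to the symmetric subspace, so it preserves $0\le\sigma\le1$. It multiplies the trace by $(t+N+1)/(t+1)\ge2$.

On $t$ particles, commutation and rotational invariance give
\[
\sum_ma_mHa_m^\dagger=(t+N+3)H+wt,\qquad w=\frac{2\,{\rm tr}\,\Pi}{N+1}\le2p ,
\]
where $w$ is found by taking the trace at $t=1$. Each step therefore changes the mean energy $E={\rm tr}\,\sigma H/{\rm tr}\,\sigma$ to at most $(1+2/N)E+2p$. There are at most $\min(r+j,N)$ steps, so the final mean energy is at most $C(r+j)$.

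By Markov's inequality, at least three quarters of the trace of $\sigma$ lie at energies up to $4C(r+j)$. Since $\sigma\le1$, the number of levels in this range is at least
\[
\tfrac34\,{\rm tr}\,\sigma\ge\tfrac34\,2^r\binom{n_0}r\ge\Bigl(\frac{3n_0}{2r}\Bigr)^r\ge e^{cS(r)} .
\]
For $r=n_0$ the final $\sigma$ is the identity, and the number is at least $3\mathcal N/4$. Given $i\le\mathcal N/2$, take the least $r\in[1,n_0]$ with $cS(r)\ge\ln i$, or $r=n_0$ if there is none. Then $E_i^B\le C(r+j)$ and $cS(r-1)\le\ln i$. Hence $E_i^B\le C\,[1+j+\eta(\ln i)]$.

The inequality $E_i^F\le CE_i^B$ from (\ref{A}) joins the two bounds and gives our second result. {\em For $N/p+1\le n\le N$ and $1\le i\le\mathcal N/2$,}
\begin{equation}\label{B}
E_i^F\;\asymp\;E_i^B\;\asymp\;1+j+\eta(\ln i),
\end{equation}
{\em except for $j=0$, $i=1$, where both energies vanish.} The exceptional case is the ground state treated in \cite{Kas}. The other levels with $j=0$ give (\ref{intro}).

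\bigskip
{\em Discussion.} For the $V_1$ interaction, the two--particle quasihole Hamiltonian thus describes the excited states at $\nu=2/3$ up to constant factors. This holds from the gap up to extensive energies, for exponentially many levels. The reason is that in both models the energy is governed by the number of defects, and flux attachment preserves that number exactly. Inequality (\ref{main}) also constrains the states themselves: a normalized state of mean energy $E$ lies within distance $(CE/r)^{1/2}$ of $Y_r$, whatever the size of the system.

We have not evaluated the constants, and the ratio of corresponding levels does not tend to one in general. For $p=2$, $n=3$ and $N\to\infty$, the multiplet of largest angular momentum has energy $3V_1$ for bosons and $9V_1/4$ for fermions. The neglected forces do shift individual levels.

Three questions remain. First, for $p\ge4$ our results are conditional on (\ref{gap}). The lower bounds cannot do without it, since (\ref{main}) implies a gap on all large spheres, and hence on the plane by letting $Q\to\infty$ at fixed particle number and degree. Second, with fewer quasiholes than in the daughter state we have proved (\ref{A}), but not the linear comparison over half of the spectrum. Third, the Coulomb interaction and the parent states at $1/3,1/5,\dots$ lie outside our method, which relies on exact zero modes for the daughter state.

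\end{document}
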